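# Von Neumann's problem for homogeneous spaces of locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider proved that a locally compact group $G$ is non-amenable if and only if the free group $F_2$ acts on $G$ by Borel piecewise translations with a Borel fundamental domain. We prove this for every homogeneous space $G/H$. When $G$ is compactly generated and $G/H$ is non-compact, any relatively compact Borel set with non-empty interior can be prescribed as the fundamental domain. Transitivity cannot be dropped: we give an action on the Cantor set with no invariant mean and no Borel paradoxical decomposition.

## 1. Introduction

Let a group $G$ act by homeomorphisms on a non-empty Hausdorff space $X$. A *piecewise translation* is a map from a Borel subset of $X$ to $X$ that agrees with an element of $G$ on each member of a finite Borel partition of its domain. The bijective piecewise translations of $X$ form a group $\mathscr B(X)$.

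- $X$ is *amenable* if its Borel sets carry a $G$-invariant finitely additive probability measure. For homogeneous spaces this is the notion of Greenleaf and Eymard [G, E].
- $X$ is *Borel paradoxical* if there are two injective piecewise translations $X\to X$ with disjoint images.
- A *translation-like action of $F_d$ with fundamental domain $D$* is a homomorphism $\varphi\colon F_d\to\mathscr B(X)$ together with a Borel set $D$ such that $X=\bigsqcup_{w\in F_d}\varphi(w)D$.

Giving such a $D$ is the same as giving a Borel map $\psi\colon X\to F_d$ with $\psi(\varphi(w)x)=w\psi(x)$, via $D=\psi^{-1}(e)$. Locally compact groups are Hausdorff, and no countability is assumed.

### Previous results

For discrete $X$, non-amenability is equivalent to paradoxicality (Tarski) and to the existence of a translation-like action of $F_2$ (Whyte [W]; see also [Sch]). For a locally compact group acting on itself, the first equivalence is due to Paterson [Pat]. The second is the main theorem of Schneider [Sch], who also obtains clopen pieces.

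Seward [Sew] made Whyte's action transitive for finitely generated groups. Dumont and Pillon [DP] obtained a compact fundamental domain for compactly generated groups with a compact open subgroup; their proof also assumes unimodularity. They left open the existence of cocompact Borel actions for other groups.

For general actions on Polish spaces, Marks and Unger [MU] obtain Baire measurable paradoxical decompositions and Baire measurable free actions of $F_2$. Bernshteyn, Bowen and Weilacher [BBW] obtain Borel paradoxical decompositions for paradoxical actions of finite asymptotic separation index.

### New results

**Theorem A.** *Let $H$ be a closed subgroup of a locally compact group $G$, let $X=G/H$, and let $d\ge2$. The following are equivalent.*

1. *$X$ is not amenable.*
2. *There are finite open covers $(A_i)$ and $(B_j)$ of $X$ and elements $g_i,h_j\in G$ such that all the sets $g_iA_i$, $h_jB_j$ are pairwise disjoint.*
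3. *$X$ is Borel paradoxical.*
4. *There are a homomorphism $\varphi\colon F_d\to\mathscr B(X)$ and a Borel map $\psi\colon X\to F_d$ with $\psi(\varphi(w)x)=w\psi(x)$ for all $w,x$.*

The case $H=\{e\}$ gives Paterson's theorem and the Borel form of Schneider's. Schneider's proof uses Rickert's theorem to find a discrete free subgroup, but such a subgroup need not act freely or properly on $G/H$. We instead round a fractional paradoxical decomposition, with a loss controlled by the local structure of $G$.

**Theorem B.** *Let $X=G/H$ be non-amenable and non-compact, and let $d\geq 2$. The following are equivalent.*

- *(a) Some compactly generated subgroup of $G$ is transitive on $X$.*
- *(b) Some translation-like action of $F_d$ on $X$ has a relatively compact fundamental domain.*
- *(c) Every relatively compact Borel subset of $X$ with non-empty interior is the fundamental domain of a translation-like action of $F_d$.*

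This is new already for $H=\{e\}$. It shows that **every** compactly generated non-amenable locally compact group has a cocompact Borel translation-like action of $F_d$. This removes both extra hypotheses from the Borel statement about $F_d$ in [DP].

**Theorem C.** *There is an action of a finitely generated free group by homeomorphisms of the Cantor set that is neither amenable nor Borel paradoxical. It admits no translation-like action of $F_d$ for any $d\ge2$.*

Thus Tarski's alternative fails for Borel pieces. Its failure for clopen pieces is due to Ara and Exel [AE]; see [BP] for minimal actions. It is shown in [BBW] that an unbalanced bipartite Borel graph need not have a bounded-distance Borel injection from its high-degree side to the other side. I know of no earlier example as in Theorem C.

Schneider's clopen statement does not extend to homogeneous spaces. The projective line is a non-amenable homogeneous space of $\mathrm{SL}_2(\mathbb R)$. Its clopen piecewise translations are projective maps, and a group acting freely on the circle by homeomorphisms is abelian.

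## 2. Fractional compression

In Sections 2 and 3, $X=G/H$. "Neighbourhood" means open neighbourhood of $e\in G$. A set $Y\subseteq X$ is *cobounded* if $X=LY$ for some compact $L\subseteq G$.

Write $(gf)(x)=f(g^{-1}x)$. Let $\mathcal A$ be the $G$-invariant algebra of bounded real functions on $X$ with $\|gf-f\|_\infty\to0$ as $g\to e$. Its elements are continuous. The following fact is classical [G, E].

**Lemma 2.1.** *If $\mathcal A$ has an invariant mean $m$, then $X$ is amenable.*

*Proof.* For bounded Borel $f\ge0$ and $u\in C_c(G)$, put $(u*f)(x)=\int u(g)f(g^{-1}x)\,dg$, using left Haar measure. Then $u*f\in\mathcal A$, and $u\mapsto m(u*f)$ is a positive left-invariant functional on $C_c(G)$. Hence $m(u*f)=\bar m(f)\int u$ for some $\bar m(f)\ge0$.

Clearly $\bar m$ is additive and $\bar m(1)=1$. Moreover $u*(hf)=u'*f$, where $u'\,dg$ is the image of $u\,dg$ under $g\mapsto gh$. Since $\int u'=\int u$, the functional $\bar m$ is invariant. ∎

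**Lemma 2.2.** *Let $X$ be non-amenable, $Y$ cobounded, $O$ a neighbourhood and $\varepsilon>0$. There are a finite set $S\subseteq G$, functions $f_s\colon X\to[0,1]$ for $s\in S$, and a neighbourhood $O'$ such that:*

- *(i) $\sum_s f_s=1$;*
- *(ii) $f_s(x)>0$ implies $sx\in OY$;*
- *(iii) $\sum_s\sup\{f_s(x):sx\in O'z\}\le\varepsilon$ for every $z\in X$.*

*Proof.* Call an operator $\Pi h=\sum_s s(f_sh)$ a *transport* if the sum is finite, $0\le f_s\in\mathcal A$ and $\sum_sf_s=1$. Transports are positive, and a composite of transports is a transport.

The span of the functions $h-gh$, with $h\in\mathcal A$ and $g\in G$, contains a function with positive infimum. Otherwise Hahn–Banach would extend the zero functional on this span to a functional dominated by $\sup$, which would be an invariant mean. So we can write
$$\sum_{i=1}^n(h_i-g_ih_i)\ge1.$$
Adding constants, assume $h_i\ge0$. Choose $0<\delta<1$ with $\delta\sum h_i\le1$. The transport
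$$\Pi_1h=\Big(1-\delta\sum_i h_i\Big)h+\delta\sum_i g_i(h_ih)$$
satisfies $\Pi_11\le1-\delta$.

Choose $\chi\in C_c(G)$ with $0\le\chi\le1$, supported in $O$ and equal to $1$ on a neighbourhood $U$. Put $b(x)=\sup\{\chi(g):x\in gY\}$. Then $\|gb-b\|_\infty\le\|g\chi-\chi\|_\infty$, so $b\in\mathcal A$. Also $b=1$ on $UY$ and $b=0$ off $OY$.

Since $Y$ is cobounded, $\sigma=\sum_{t\in F}tb\ge1$ for some finite $F\subseteq G$. The transport $\Pi_2h=\sum_{t\in F}t^{-1}\big((tb)h/\sigma\big)$ satisfies $\Pi_21\le|F|b$.

For large $k$, the transport $\Pi=\Pi_2\Pi_1^k$ therefore satisfies $\Pi1\le\frac\varepsilon2 1_{OY}$. Let $(f_s)_{s\in S}$ be its coefficients, so that $\Pi1=\sum_s sf_s$. This gives (i) and (ii). For (iii), choose $O'$ so that $\sup_{O'z}sf_s\le(sf_s)(z)+\varepsilon/(2|S|)$ for all $s$ and $z$. ∎

## 3. Rounding

Throughout this section, **the identity component $G_0$ is a Lie group and $X$ is non-amenable**.

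We use the Gleason–Yamabe theorem [MZ]: $G$ has an open subgroup $G'$ such that every neighbourhood contains a compact subgroup $K$, normal in $G'$, with $G'/K$ a Lie group.

**Lemma 3.1.** *There are an integer $\kappa\ge1$, a neighbourhood $O_*$, and a base $\mathcal V$ of symmetric relatively compact neighbourhoods such that every $V\in\mathcal V$ satisfies:*

- *$gVg^{-1}\subseteq V^2$ for all $g\in O_*$;*
- *$V^{10}\subseteq VF$ for some $F\subseteq G$ with $|F|\le\kappa$.*

*Proof.* Let $B_r$ be the open $r$-ball about $e$ for a right-invariant Riemannian metric on $G_0$. Then $B_r^{-1}=B_r$ and $B_r^k=B_{kr}$. Comparing volumes gives $\kappa$ such that, for all $r\le1$, the ball $B_{10r}$ is covered by $\kappa$ right translates of $B_r$.

Let $K\trianglelefteq G'$ be as above. The subgroup $G_0K$ is closed and $G'/G_0K$ is totally disconnected. Hence $G_0$ maps onto the identity component of the Lie group $G'/K$. This map is open, so $B_rK$ is open in $G$. Let $\mathcal V$ consist of all these sets $B_rK$ with $0<r\le1$. This is a base with the second property.

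Since $G_0$ has no small subgroups, one of these subgroups, say $K_1$, meets $G_0$ trivially. As $K_1$ and $G_0$ are normal in $G'$, they commute. Take $O_*=B_\rho K_1$, with $\rho$ so small that $\|\mathrm{Ad}\,b\|\le2$ for $b\in B_\rho$. Conjugation by $g\in O_*$ maps $B_r$ into $B_{2r}$ and preserves every $K$. This gives the first property. ∎

For $V\in\mathcal V$, choose a maximal set $M_V\subseteq X$ such that the sets $Vx$, $x\in M_V$, are pairwise disjoint. Every set $Vz$ contains at most one point of $M_V$. Hence $M_V$ has finite intersection with each relatively compact set, and
$$X=V^2M_V,\qquad |M_V\cap V^{10}z|\le\kappa\quad(z\in X).\tag{1}$$

We use a variant of dynamical subequivalence [K]. Let $[n]=\{1,\dots,n\}$. For $A,B\subseteq X$, write $mA\prec nB$ if there are open sets $A_\alpha\subseteq X$, indices $i_\alpha\in[m]$ and $j_\alpha\in[n]$, and elements $g_\alpha$ **from a finite subset of $G$**, such that:

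- the sets $A_\alpha\times\{i_\alpha\}$ cover $A\times[m]$;
- the sets $g_\alpha A_\alpha\times\{j_\alpha\}$ are pairwise disjoint subsets of $B\times[n]$.

The family may be infinite. Uniting the sets with the same $(i_\alpha,j_\alpha,g_\alpha)$ makes it finite, so condition 2 of Theorem A says that $2X\prec X$.

The relation is transitive. Given a second, primed family, use the sets $A_\alpha\cap g_\alpha^{-1}A'_\beta$ and the elements $g'_\beta g_\alpha$ for all pairs with $j_\alpha=i'_\beta$.

The point of the next lemma is that $C$ depends neither on $Y$ nor on $O$. The matching step is in the spirit of the scheduling algorithm of Shmoys and Tardos [ST].

**Lemma 3.2.** *Let $C=\kappa^2(2\kappa+4)$. Then $2X\prec C\,(OY)$ for every cobounded $Y$ and every neighbourhood $O$.*

*Proof.* Choose $U\in\mathcal V$ with $U^7\subseteq O\cap O_*$. Apply Lemma 2.2 to $Y$, $U$ and $\varepsilon=1/2$, obtaining $S$, $(f_s)$ and $O'$. Choose first $V\in\mathcal V$ and then $W\in\mathcal V$ so that, for all $s\in S$,
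$$sV^3s^{-1}\subseteq U\cap O',\qquad W^2\subseteq sVs^{-1},\qquad W^5\subseteq U.$$

*Step 1: sizes.* A *job* is a pair $(x,i)\in M_V\times[2]$. An *option* for this job is a triple $o=(x,i,s)$ with $f_s(x)>0$. Its weight is $w(o)=f_s(x)$, so the options of each job have total weight $1$.

Put $P_o=M_W\cap sV^3x$. Since $X=W^2M_W$ and $W^2sV^2x\subseteq sV^3x$, we have
$$sV^2x\subseteq W^2P_o.\tag{2}$$
In particular $P_o\neq\emptyset$. Choose $y(o)\in M_U$ with $sx\in U^2y(o)$. For $y\in M_U$, let $Q_y$ be the finite set $M_W\cap U^3y$. Then $P_o\subseteq Q_{y(o)}$.

Fix $p\in M_W$, $i$ and $s$. If $p\in P_{(x,i,s)}$, then $x\in M_V\cap V^3s^{-1}p$. There are at most $\kappa$ such $x$, and each satisfies $sx\in O'p$. By Lemma 2.2(iii), the options with $p\in P_o$ have total weight at most $2\kappa\varepsilon=\kappa$. Summing over $p\in Q_y$ gives
$$\sum_{o:\,y(o)=y}w(o)|P_o|\le\kappa|Q_y|.\tag{3}$$

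*Step 2: choosing options.* For $y\in M_U$ and $k\ge0$ with $2^k\le|Q_y|$, let the *bin* $(y,k)$ consist of the options with $y(o)=y$ and $2^k\le|P_o|<2^{k+1}$. Its total weight $w_{y,k}$ is finite by (3). Give this bin $\lceil w_{y,k}\rceil$ slots.

Join each job to all slots of all bins containing one of its options. Each job has finitely many neighbours. Any $n$ jobs have at least $n$ neighbours, because their options have total weight $n$. By M. Hall's marriage theorem [H], the jobs can be matched to distinct slots.

We can thus choose one option for each job, with at most $w_{y,k}+1$ chosen options in the bin $(y,k)$. By (3),
$$\sum_{\substack{o\text{ chosen}\\ y(o)=y}}|P_o|\le\sum_{k:\,2^k\le|Q_y|}2^{k+1}(w_{y,k}+1)\le(2\kappa+4)|Q_y|.\tag{4}$$

*Step 3: repacking.* A *fragment* is a pair $\alpha=(o,p)$ with $o$ chosen and $p\in P_o$. By (4), we can assign to each fragment a point $q_\alpha\in Q_{y(o)}$ so that, for each $y$, the fragments with $y(o)=y$ use no point more than $2\kappa+4$ times. By (1), each point lies in at most $\kappa$ sets $Q_y$. So each point is used at most $\kappa(2\kappa+4)$ times in all.

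If $W^5q_\alpha$ meets $W^5q_\beta$, then $q_\beta\in M_W\cap W^{10}q_\alpha$. For fixed $\alpha$, this happens for at most $C$ fragments $\beta$, including $\alpha$ itself. Greedy colouring along a well-ordering gives $j_\alpha\in[C]$ such that the sets $W^5q_\alpha\times\{j_\alpha\}$ are pairwise disjoint.

Fix a finite set $F$ with $U^6\subseteq WF$. Let $\alpha=(o,p)$ be a fragment, with $o=(x,i,s)$. Both $p$ and $q_\alpha$ lie in $U^3y(o)$, so $q_\alpha=gp$ for some $g\in U^6\subseteq O_*$. Choose $t\in F\cap Wg$, and put
$$A_\alpha=s^{-1}W^2p,\qquad i_\alpha=i,\qquad g_\alpha=ts\in FS.$$
The sets $A_\alpha$ are open because $X$ is homogeneous. By (1) and (2), the sets $A_\alpha\times\{i_\alpha\}$ cover $X\times[2]$. Finally,
$$g_\alpha A_\alpha=tW^2p\subseteq W(gW^2g^{-1})q_\alpha\subseteq W^5q_\alpha\subseteq U^6sx\subseteq U^7Y\subseteq OY.$$
This proves the lemma. ∎

We now absorb the constant.

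**Lemma 3.3.** *For every cobounded $Y$, neighbourhood $O$ and integer $C\ge1$, there are a cobounded $Y_1$ and a neighbourhood $O_1$ with $C\,(O_1Y_1)\prec OY$.*

*Proof.* Choose a neighbourhood $U$ with $U^2\subseteq O$, and apply Lemma 2.2 to $Y$, $U$ and $\varepsilon=1/C$. Choose $V\in\mathcal V$ with $V\subseteq U$ and $V^2\subseteq O'$.

For $x\in X$, take a maximal set $S_x\subseteq\{s:f_s(x)>0\}$ such that the sets $Vsx$, $s\in S_x$, are pairwise disjoint. If $f_t(x)>0$, then $tx\in O'sx$ for some $s\in S_x$. By Lemma 2.2(iii),
$$1=\sum_tf_t(x)\le|S_x|/C.$$
So we can pick distinct $s_{x,1},\dots,s_{x,C}\in S_x$.

Let $Y_1$ be maximal such that the sets $VSx$, $x\in Y_1$, are pairwise disjoint. Then $X=S^{-1}V^2SY_1$, so $Y_1$ is cobounded. Put $O_1=\bigcap_{s\in S}s^{-1}Vs$.

The sets $O_1x\times\{i\}$, for $x\in Y_1$ and $i\in[C]$, cover $O_1Y_1\times[C]$. The sets $s_{x,i}O_1x\subseteq Vs_{x,i}x$ are pairwise disjoint and lie in $VUY\subseteq OY$. ∎

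Applying Lemma 3.2 to $Y_1$ and $O_1$ and using transitivity of $\prec$, we obtain:

**Proposition 3.4.** *If $G_0$ is a Lie group and $X=G/H$ is non-amenable, then $2X\prec OY$ for every cobounded $Y$ and every neighbourhood $O$.* ∎

## 4. Fundamental domains

In this section $G$ is any group acting by homeomorphisms on a Hausdorff space $X$. The sets $\{x:gx=hx\}$ are closed, a fact we use without comment.

**Proposition 4.1.** *Let $d\ge2$. A Borel set $D\subseteq X$ is the fundamental domain of a translation-like action of $F_d$ if and only if:*

- *(i) there are two injective piecewise translations $X\to X\setminus D$ with disjoint images;*
- *(ii) $\Lambda D=X$ for some finitely generated subgroup $\Lambda\le G$.*

As in [Sew], we build a spanning forest and then make its trees regular. For the second step we need an explicit form of Papasoglu's theorem [Pap].

A *$\Delta$-tree* is a rooted tree in which every vertex $v$ has $k(v)$ ordered children, with $2\le k(v)\le\Delta$. We name its vertices by words: the root is the empty word, and the children of $v$ are $v1,\dots,vk(v)$. Let $\mathbb B$ be the rooted ordered binary tree.

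**Lemma 4.2.** *One can assign to each $\Delta$-tree $T$ a root-preserving bijection $h_T\colon\mathbb B\to T$ that is $3$-Lipschitz with $4\Delta$-Lipschitz inverse, such that $h_T(b)$ depends only on $b$ and the numbers $k(v)$ with $|v|\le|b|$.*

*Proof.* Let $\tilde T=\{(v,j):v\in T,\ 1\le j<k(v)\}$. Declare the first child of $(v,j)$ to be $(vj,1)$. Its second child is $(v,j+1)$ if $j+1<k(v)$, and $(vk(v),1)$ otherwise. This identifies $\tilde T$, rooted at $(\emptyset,1)$, with $\mathbb B$. The projection $(v,j)\mapsto v$ contracts paths with fewer than $\Delta$ vertices, and the contracted tree is $T$.

Let $E\subseteq T$ consist of the words $u1^n$, where $n\ge0$ and $u$ is the root or a last child. Put
$$h_T(v,j)=\begin{cases}v&\text{if }j=1\text{ and }v\in E,\\ vj&\text{otherwise.}\end{cases}$$
The first case takes each value in $E$ once, and the second takes each value in $T\setminus E$ once. So $h_T$ is a root-preserving bijection. It is within distance $1$ of the projection, which gives both Lipschitz bounds. The last assertion is clear from the construction. ∎

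*Proof of Proposition 4.1.* Suppose the action exists. The finitely many elements of $G$ used by the free generators give (ii). The group $F_d$ has three injective piecewise translations into itself with disjoint images, and two of them miss $e$. Write these as $w\mapsto\gamma_k(w)w$, where $\gamma_k$ has finite range. The maps $x\mapsto\varphi(\gamma_k(\psi(x)))x$ give (i).

Conversely, assume (i) and (ii).

*Step 1: a forest with a Borel set of roots.* Composing the maps in (i) gives injective piecewise translations $f_0,\dots,f_3\colon X\to X\setminus D$ with disjoint images. Put
$$R_0=X\setminus(f_1X\cup f_2X\cup f_3X)\supseteq D\cup f_0X.$$
For a word $u$ in $\{1,2,3\}$, let $f_u$ be the corresponding composite. The sets $f_uR_0$ are pairwise disjoint. Let $L$ be the complement of their union.

Define $\beta$ to be $f_0$ on $\bigcup_{n\ge0}f_0^nL$ and the identity elsewhere. Since $L$ misses $D\cup f_0X$, this piecewise translation is a bijection $X\to X\setminus L$ fixing $D$ pointwise. Put $f_i'=\beta^{-1}f_i\beta$ for $i=1,2,3$, and $R=\beta^{-1}R_0$. Then
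$$X=\bigsqcup_u f'_uR,\qquad D\subseteq R.$$
Join each $x$ to $f_1'x$, $f_2'x$ and $f_3'x$. This gives a forest with degrees $3$ and $4$, in which every component contains exactly one point of $R$.

*Step 2: attaching the components to $D$.* Let $S$ be an ordered finite symmetric generating set of $\Lambda$, and put $\ell(x)=\min\{n\ge0:x\in S^nD\}$. Fix an enumeration of the words $u$.

For $r\in R\setminus D$, let $x_r=f'_ur$, where $u$ is the first word minimizing $\ell(f'_ur)$. This minimum is positive. Add an edge from $x_r$ to $s_rx_r$, where $s_r\in S$ is the first element with $\ell(s_rx_r)<\ell(x_r)$. The points $x_r$ form a Borel set, and $x_r\mapsto s_rx_r$ is a piecewise translation.

Each old component missing $D$ has acquired one outgoing edge, leading to a component on which $\min\ell$ is smaller. Hence the new graph is a forest with exactly one point of $D$ in each component. Its degrees lie between $3$ and $4+|S|$.

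By construction there is a finite set $F=\{g_1,\dots,g_m\}\subseteq G$, containing $e$, such that all neighbours of $x$ lie in $Fx$. Each set $\{x:g_ix\text{ is adjacent to }x\}$ is Borel.

Root each component at its point in $D$. The distance to the root is then a Borel function. Order the children of $x$ by their first appearance in $g_1x,\dots,g_mx$. With $\Delta=\max(4+|S|,2d)$, the component of $x\in D$ becomes a $\Delta$-tree $T_x$. For each word $v$, the set $\{x\in D:v\in T_x\}$ is Borel. The map $c_v$ sending such an $x$ to the vertex of $T_x$ named $v$ is a piecewise translation.

*Step 3: the action.* Regard the Cayley tree $T_*$ of $F_d$, with edges $\{w,aw\}$ for free generators $a$, as a $\Delta$-tree rooted at $e$. Define a bijection $\Phi\colon F_d\times D\to X$ by
$$\Phi(w,x)=c_v(x),\qquad\text{where } v=h_{T_x}h_{T_*}^{-1}(w).$$
Then $\Phi(e,x)=x$. By the last assertion of Lemma 4.2, each $\Phi(w,\cdot)$ is a piecewise translation. Put $\varphi(w')\Phi(w,x)=\Phi(w'w,x)$. This is an action with $X=\bigsqcup_w\varphi(w)D$.

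Let $a$ be a free generator. The map $\varphi(a)$ agrees with elements of $G$ on the members of a countable Borel partition. So each set $\{x:\varphi(a)x=gx\}$ is Borel. By the Lipschitz bounds, those with $g\in F^{12\Delta}$ cover $X$. Hence $\varphi(a)\in\mathscr B(X)$. ∎

## 5. Proofs of Theorems A and B

A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group [I, MZ]. Let $K$ be this subgroup of $G_0$. It is normal in $G$, and the identity component of $\bar G=G/K$ is a Lie group. Let $\pi\colon X\to\bar X=G/KH$ be the projection.

If $X$ is non-amenable, then so is the homogeneous $\bar G$-space $\bar X$. Indeed, averaging over $K$ is a positive, unital, $G$-equivariant map $\mathcal A\to C_b(\bar X)$. An invariant mean on $\bar X$ would thus give one on $\mathcal A$, contrary to Lemma 2.1.

**Proof of Theorem A.**

(1)⇒(2). Proposition 3.4 gives $2\bar X\prec\bar X$. Take preimages under $\pi$ and lift the group elements.

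(2)⇒(3). Refine both covers to finite Borel partitions.

(3)⇒(4). Let $f_0,f_1$ witness (3), and put $D=f_0X$. Finitely many translates of $D$ cover $X$. The maps $f_1f_0$ and $f_1f_1$ have disjoint images that miss $D$. Apply Proposition 4.1.

(4)⇒(1). An invariant finitely additive probability measure on $X$ is $\mathscr B(X)$-invariant. Its image under $\psi$ would be an invariant mean on $F_d$, which is impossible. ∎

**Proof of Theorem B.** The implication (c)⇒(b) is clear.

(b)⇒(a). Write $D\subseteq Lx_0$ with $L\subseteq G$ compact, and take $\Lambda$ from Proposition 4.1. Then $\langle\Lambda,L\rangle$ is compactly generated and transitive.

(a)⇒(c). Let $D$ be a relatively compact Borel set with non-empty interior. We check the two conditions of Proposition 4.1.

Take a symmetric relatively compact neighbourhood $O$ in $\bar G$, and put $Y=\bar X\setminus O\pi(D)$. Since $K$ is compact and $X$ is not, $\bar X$ is non-compact. So $Y$ is non-empty with relatively compact complement, and is therefore cobounded. Also $OY\cap\pi(D)=\emptyset$. Proposition 3.4 gives $2\bar X\prec OY$. Taking preimages gives $2X\prec X\setminus D$, which implies (i).

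Let $L$ be a compact symmetric set generating a transitive subgroup. Choose $x_0$ and a relatively compact neighbourhood $U$ with $Ux_0\subseteq D$. Choose a finite set $F$ with $UL\subseteq FU$. By induction, $UL^n\subseteq F^nU$. Hence $X=\bigcup_nL^nx_0\subseteq\langle F\rangle D$, which is (ii). ∎

## 6. Proof of Theorem C

The space is a version of the $(m,n)$-dynamical systems of [AEK, AE]. The obstruction uses Marks's determinacy method [M], applied to a sequence of flows that record how far a point has already travelled.

### The action

Consider the oriented tree in which every vertex has four outgoing and three incoming edges. A *labelling* numbers, at each vertex, the outgoing edges bijectively by $[4]$ and the incoming edges bijectively by $[3]$. These numbers are the *out-ports* and *in-ports* of the vertex. Each edge thus has a type $(i,j)\in[4]\times[3]$.

Let $\Omega$ be the set of isomorphism classes $[T,v]$ of rooted labelled trees, topologized by agreement on finite balls. It is a Cantor set, and so is $Z=\Omega\times\{0,1\}$.

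For a labelled tree $T$, define thirteen involutions of $V(T)\times\{0,1\}$. The involution $\sigma$ changes the second coordinate. The involution $\sigma_{ij}$ exchanges $(u,0)$ and $(v,1)$ for every edge $u\to v$ of type $(i,j)$, and fixes all other points.

These define an action of $\Gamma=F_{13}$. The same rules define an action of $\Gamma$ on $Z$ by homeomorphisms, and the map $\rho_T(v,\epsilon)=([T,v],\epsilon)$ is equivariant.

Let $A_{ij}\subseteq\Omega$ be the clopen set where the root has an outgoing edge of type $(i,j)$. Let $B_{ij}$ be the set where it has an incoming edge of that type. Then
$$\sum_{i,j}1_{A_{ij}}=4,\qquad\sum_{i,j}1_{B_{ij}}=3.$$
An invariant finitely additive probability measure on $Z$ would give both copies of $\Omega$ mass $1/2$. It would also give $A_{ij}\times\{0\}$ and $B_{ij}\times\{1\}$ equal mass. Summing gives $4/2=3/2$. So $Z$ is not amenable.

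### A game

Let $\mathcal E$ be the compact space of isomorphism classes of labelled trees with a distinguished edge.

**Lemma 6.1.** *To each bounded Borel function $N\colon\mathcal E\to\mathbb Z$ one can assign an integer $c(N)\in[\min N,\max N]$ with the following property. For any two such functions $N,N'$ there are a labelled tree $T$ and a vertex $v$ such that:*

- *$N(T,e)\ge c(N)$ for the three edges $e$ entering $v$;*
- *$N'(T,e)\le c(N')$ for the four edges $e$ leaving $v$.*

*Proof.* Deleting the distinguished edge $e$ leaves a tail half and a head half. In either half, measure depth from the endpoint of $e$. *Layer $n$* of a half specifies, for each vertex of depth $n$, the port at that vertex of the edge leading towards $e$. For $n=0$ this edge is $e$ itself.

For $n\ge1$, the vertices of depth $n$ correspond to the unused ports at depth $n-1$. Each may be attached through any of its ports of the appropriate orientation. So there are finitely many choices for each layer, and the layers determine the half.

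Two players, Tail and Head, build the two halves. In round $n$, Tail plays layer $n$ of the tail half, and then Head plays layer $n$ of the head half. The outcome in $\mathcal E$ depends continuously on the play.

Let $c(N)$ be the largest $c$ for which Tail can force $N\ge c$. By Martin's theorem that Borel games are determined [Mar], Head can force $N\le c(N)$.

Start with a vertex $v$ and build its seven branches simultaneously. On each incoming edge, use Tail's strategy for $N\ge c(N)$. On each outgoing edge, use Head's strategy for $N'\le c(N')$.

In each of these games, the opposing half is the one containing $v$. Its layer $0$ is the known port at $v$. For $n\ge1$, its layer $n$ consists of the layers $n-1$ of the other six branches. So once all branches have their layers below $n$, the opposing layers up to and including $n$ are known in every game. Each strategy then supplies layer $n$ of its own branch.

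The resulting tree is consistent with all seven strategies. ∎

### No Borel paradoxical decomposition

Suppose that $Z$ is Borel paradoxical. Then there are Borel maps $\gamma_1,\gamma_2\colon Z\to\Gamma$ with finite ranges such that $(z,k)\mapsto\gamma_k(z)z$ is injective on $Z\times[2]$. Let $R$ bound the word lengths of their values.

For every labelled tree $T$, the lifted map
$$(\zeta,k)\mapsto\gamma_k(\rho_T\zeta)\,\zeta\qquad(\zeta\in V(T)\times\{0,1\},\ k\in[2])$$
is injective. Indeed, suppose two pairs have the same image. Applying $\rho_T$ shows that they have the same $k$ and the same $\rho_T\zeta$. They therefore use the same group element, and so are equal.

For each $(\zeta,k)$, draw the geodesic in $T$ from the vertex underlying $\zeta$ to the vertex underlying its image. These paths have length at most $R$, possibly $0$. Exactly four start at each vertex, and at most two end there.

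For $\ell\ge1$, let $N_\ell(T,e)$ be the signed number of paths that cross $e$ at their $t$-th step for some $t\ge\ell$. A crossing counts $+1$ along the orientation and $-1$ against it.

The function $N_\ell$ is bounded and Borel on $\mathcal E$, since it is determined by a ball of fixed radius about $e$ and the values of $\gamma_k\circ\rho_T$ there. Also $N_{R+1}=0$.

At every vertex $v$, omitting $T$ from the notation, we have
$$\sum_{e\text{ out}}N_1(e)-\sum_{e\text{ in}}N_1(e)\ge2,\tag{5}$$
$$\sum_{e\text{ in}}N_\ell(e)-\sum_{e\text{ out}}N_{\ell+1}(e)\le2.\tag{6}$$

The left side of (5) is the number of paths starting at $v$ minus the number ending there, which proves (5).

For (6), consider the contribution of one path.

- Arriving at $v$ at step $t$ contributes $1_{t\ge\ell}$ through an incoming edge, or $1_{t\ge\ell+1}$ through an outgoing edge. Both are at most $1_{t\ge\ell}$.
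- Leaving $v$ at step $t+1$ contributes $-1_{t\ge\ell}$ through an outgoing edge, or $-1_{t+1\ge\ell}$ through an incoming edge. Both are at most $-1_{t\ge\ell}$.

So a path contributes at most $1$ if it ends at $v$, and at most $0$ otherwise. This proves (6).

Put $c_\ell=c(N_\ell)$. Apply Lemma 6.1 with $N=N'=N_1$. Then (5) gives $4c_1-3c_1\ge2$, so $c_1\ge2$. Next apply it with $N=N_\ell$ and $N'=N_{\ell+1}$. Then (6) gives
$$3c_\ell-4c_{\ell+1}\le2.$$
If $c_\ell\ge1$, then $c_{\ell+1}\ge1/4$, and hence $c_{\ell+1}\ge1$ because it is an integer. By induction $c_{R+1}\ge1$, contradicting $N_{R+1}=0$.

Thus $Z$ is not Borel paradoxical. By Proposition 4.1, it admits no translation-like action of $F_d$ for $d\ge2$. ∎
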